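# Short proofs of the Björklund–Byléhn theorems on Bartlett spectra and number variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Byléhn constructed the Bartlett spectral measure of an invariant random measure on a commutative space, and used it to obtain a uniform power saving for number variances in higher rank. We give short, mutually independent proofs of both theorems. The spectral measure is defined by one formula involving one test function. The power saving follows from a one-sided inequality, Pythagoras' theorem and a decay estimate, which we also prove. The printed statement of the power saving fails for some non-ergodic measures. We prove a version valid for all measures, which shows exactly when the printed conclusion holds.

## 1. Statements and previous work

### Setting

Let a locally compact second countable group $G$ act continuously, transitively and isometrically on a proper metric space $(X,d)$. Assume that the stabilizer $K$ of a point $o$ is compact. Write $B_r(x)$ for the open ball and $B_r=B_r(o)$. Write $dx$ or $|\cdot|$ for the invariant measure on $X$, and put $V(r)=|B_r|$.

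Let $\xi$ be a random positive Radon measure on $X$ whose law $\mu$ is $G$-invariant. We always assume that $\mathbb E\,\xi(D)^2<\infty$ for bounded Borel sets $D$. The group acts unitarily on $\mathcal H=L^2(\mu)$ by $\pi(g)\Psi(\xi)=\Psi(g^{-1}_*\xi)$, so that
$$\pi(g)\,\xi(f)=\xi(f\circ g^{-1}),\qquad\text{where }\xi(f)=\int f\,d\xi .$$
This representation is strongly continuous, because bounded vaguely continuous functions of $\xi$ are dense in $\mathcal H$. Inner products are linear in the first variable.

Let $\mathcal A$ be the convolution algebra of bounded, compactly supported, bi-$K$-invariant Borel functions on $G$. We also view its elements as $K$-invariant functions on $X$. The pair $(G,K)$ is a *Gelfand pair* if $\mathcal A$ is commutative. In that case $\mathcal S^+$ denotes the locally compact, second countable space of positive-definite spherical functions. These are the continuous, bi-$K$-invariant, positive-definite functions $\omega$ with
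$$\omega(e)=1,\qquad \int_K\omega(xky)\,dk=\omega(x)\omega(y). \tag{1}$$
The spherical transform $\widehat f(\omega)=\int_G f(g)\,\omega(g^{-1})\,dg$ is continuous on $\mathcal S^+$.

### The theorems

**Theorem A** ([BB, Theorem 1.1]). *If $(G,K)$ is a Gelfand pair, there is a unique positive Radon measure $\sigma$ on $\mathcal S^+$ such that*
$$\operatorname{Var}\xi(f)=\int_{\mathcal S^+}|\widehat f|^2\,d\sigma\qquad\text{for all } f\in\mathcal A .$$

For the second theorem, normalize the invariant measure by $V(1)=1$. Let $Z$ be the orthogonal projection of $\xi(B_1)$ onto the space $\mathcal H^G$ of invariant vectors. This is the *sample intensity* of $\xi$. It is constant if $\mu$ is ergodic.

**Theorem B** (compare [BB, Theorem 1.3]). *Let $G$ be a connected simple matrix Lie group with finite center and real rank at least two. Let $K$ be a maximal compact subgroup, and fix an invariant Riemannian metric on $X=G/K$. There are $\gamma\in(0,1)$ and $C<\infty$, independent of $\mu$, such that for all $r\ge1$,*
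$$0\le \operatorname{Var}\xi(B_r)-\operatorname{Var}(Z)\,V(r)^2\le C\,\mathbb E\big[\xi(B_1)^2\big]\,V(r)^{2-\gamma}. \tag{2}$$
*Consequently, for $0<\delta<\gamma$,*
$$\lim_{r\to\infty}\frac{\operatorname{Var}\xi(B_r)}{V(r)^{2-\delta}}=0 \tag{3}$$
*holds if and only if $Z$ is almost surely constant. In particular, it holds for every ergodic $\mu$.*

**A necessary correction.** In [BB], (3) is stated for every $\mu$. That statement is false. An equal mixture of the Poisson processes of intensities $1$ and $2$ has
$$\operatorname{Var}\xi(B_r)=\tfrac14V(r)^2+\tfrac32V(r).$$
Constancy of $Z$ is used tacitly at the end of [BB, §4.2], where $\sigma$ is asserted to have no atom at $\omega=1$. Theorem B gives the printed conclusion in every case in which it is true, and gives the main term in all other cases.

### Previous proofs

The simplest earlier proofs that I know are the following.

For Theorem A, [BB, §§2.6–3.3] starts from the spherical Bochner theorem and builds a functional calculus. It then extends the Bochner measures to a cone of sums of squares, defines $\sigma$ locally by covering compact subsets of $\mathcal S^+$, checks consistency, and applies the Riesz representation theorem. This gluing method is classical [Lo, §26]. One can also deduce Theorem A from Godement's Plancherel theorem for positive-definite measures [God], but that moves the construction into the cited result. See [BHP, Appendix A] for a proof of Godement's theorem from the spherical Bochner theorem.

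For the power saving, [BB, §5] follows Gorodnik and Nevo [GN]. It traps the ball between an inner and an outer smoothing, and estimates both through Theorem A. It also needs the analysis of the atom at $\omega=1$, and it quotes two results: admissibility of balls [GN] and uniform decay of matrix coefficients [Gor, Theorem 4.1]. Such decay goes back to Cowling [Co] and Howe [Ho], with sharp forms due to Oh [Oh].

### What is new

1. **No gluing.** We write down one $h\in\mathcal A$ with $\widehat h>0$ everywhere. Then $\sigma$ is the Bochner measure of $\xi(h)-\mathbb E\xi(h)$ divided by $\widehat h^2$. Division by a nonvanishing transform is a familiar device in Euclidean space [DV, §8.6]. Compact support makes it work on every commutative space, with no growth estimates.

2. **One smoothing and no spherical analysis.** Smoothing by a small ball is the standard idea used in [GN, BB]. We observe that the outer smoothing alone suffices, because an upper bound for the second moment bounds the variance. Theorem B then needs no inner approximation, Bartlett measure, atom computation or ergodic theorem. The same computation gives the corrected statement (2).

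3. **Decay is proved rather than quoted.** We use the spectral projection idea of Howe and Howe–Tan [Ho; HT, Ch. V]. Factoring a binary form handles all groups at once, without case distinctions, tempered representations or the Harish-Chandra function.

Theorem A uses the spherical Bochner theorem, as do the proofs in [BB, BHP]. Theorem B uses textbook root theory, the spectral theorem for $\mathbb R^k$ and the Bishop–Gromov inequality. No lemma of [BB] is used.

## 2. Proof of Theorem A

The spherical Bochner theorem [Wo, Theorem 9.3.4] states that $\nu\mapsto\int\omega\,d\nu(\omega)$ is a bijection from the finite positive Borel measures on $\mathcal S^+$ onto the continuous, bi-$K$-invariant, positive-definite functions on $G$. Thus every $K$-fixed vector $u$ has a measure $\sigma_u$, of total mass $\|u\|^2$, with
$$\langle u,\pi(g)u\rangle=\int\omega(g)\,d\sigma_u(\omega).$$

For integrable bi-$K$-invariant $a$, put $\pi(a)=\int a(g)\pi(g)\,dg$. By (1),
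$$\iint a(x)\overline{a(y)}\,\omega(x^{-1}gy)\,dx\,dy=|\widehat a(\omega)|^2\,\omega(g).$$
Integrating the left side against $\sigma_u$ gives $\langle\pi(a)u,\pi(g)\pi(a)u\rangle$. Hence
$$\sigma_{\pi(a)u}=|\widehat a|^2\sigma_u. \tag{4}$$

**The test function.** Let $\chi_j$ be the indicator of the symmetric set $\{g:d(o,go)<1/j\}$, and put
$$h=\sum_{j\ge1}2^{-j}\,\chi_j*\chi_j .$$
Since $0\le h\le\chi_1*\chi_1$, we have $h\in\mathcal A$. Each $\widehat\chi_j$ is real, by symmetry. For fixed $\omega$, continuity at $o$ and $\omega(e)=1$ give $\widehat\chi_j(\omega)>0$ for large $j$. Therefore $\widehat h=\sum_j2^{-j}\widehat\chi_j^{\,2}>0$ on all of $\mathcal S^+$.

**Existence.** For $f\in\mathcal A$, let $u_f=\xi(f)-\mathbb E\xi(f)$, which is a $K$-fixed vector. Define
$$\sigma=\widehat h^{-2}\,\sigma_{u_h}.$$
This is a Radon measure because $\widehat h$ is continuous and positive. Fubini's theorem and commutativity give
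$$\pi(h)u_f=u_{h*f}=u_{f*h}=\pi(f)u_h .$$
By (4), $\widehat h^2\sigma_{u_f}=|\widehat f|^2\sigma_{u_h}$, that is, $\sigma_{u_f}=|\widehat f|^2\sigma$. Taking total masses gives $\operatorname{Var}\xi(f)=\int|\widehat f|^2d\sigma$.

**Uniqueness.** Let $\tau$ be any measure satisfying the variance formula. For $g\in G$, put $h_g(x)=\int_Kh(gkx)\,dk$. Then $h_g\in\mathcal A$, and (1) gives $\widehat{h_g}(\omega)=\omega(g)\widehat h(\omega)$. Polarizing the variance formula yields
$$\int\omega(g)\,\widehat h(\omega)^2\,d\tau(\omega)=\langle u_{h_g},u_h\rangle\qquad(g\in G).$$
By Bochner's theorem this determines the finite measure $\widehat h^2\tau$, and hence $\tau$. ∎

## 3. Proof of Theorem B

In this section and the next, $G$ is as in Theorem B and $n=\dim X$. Constants depend only on $G$ and the metric, and $C$ may change from line to line. We prove the following estimate in Section 4.

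**Proposition C.** *There are $C,c>0$ with the following property. If $\pi$ is a strongly continuous unitary representation of $G$ without nonzero $G$-fixed vectors, and $v,w$ are $K$-fixed, then*
$$|\langle\pi(g)v,w\rangle|\le Ce^{-c\,d(o,go)}\|v\|\,\|w\|\qquad(g\in G).$$

**Volumes.** As on any Riemannian manifold, $V(\varepsilon)\ge\varepsilon^n/C$ for $0<\varepsilon\le1$. By homogeneity, the Ricci curvature is at least $-(n-1)b^2$ for some $b>0$. The Bishop–Gromov inequality [Ch, §III.4] says that $V(t)/\int_0^t\sinh^{n-1}(bu)\,du$ is nonincreasing. The denominator has logarithmic derivative at most some $L$ on $[1,\infty)$, so
$$V(r+s)\le e^{Ls}V(r)\qquad(r\ge1,\ s\ge0). \tag{5}$$
Fix $q\ge2$ with $cq>L$. By (5), the function $e^{-c\,d(o,\cdot)}$ lies in $L^q(X)$.

**Centering.** Let $\mathcal H_0=(\mathcal H^G)^\perp$ and $M=\mathbb E\,\xi(B_1)^2$. Note that $Z$ is real and $\mathbb E Z^2\le M$.

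If $0\le\Psi\in\mathcal H^G$, then $D\mapsto\mathbb E[\Psi\,\xi(D)]$ is an invariant Radon measure on $X$, hence a multiple of volume. Taking $D=B_1$ shows that the multiple is $\mathbb E[\Psi Z]$. Such $\Psi$ span $\mathcal H^G$, so $\xi(D)-Z|D|\in\mathcal H_0$ for every bounded Borel set $D$. The quantity in (2) is therefore
$$\Delta(r):=\operatorname{Var}\xi(B_r)-\operatorname{Var}(Z)V(r)^2=\mathbb E\,\xi(B_r)^2-\mathbb E[Z^2]\,V(r)^2\ge0 .$$

**The one-sided bound.** Let $r\ge1$ and $0<\varepsilon\le1$, and put
$$v_x=\frac{\xi(B_\varepsilon(x))}{V(\varepsilon)}-Z,\qquad w=\int_{B_{r+\varepsilon}}v_x\,dx .$$
These vectors lie in $\mathcal H_0$. Since $\pi(g)v_x=v_{gx}$, both $v_o$ and $w$ are $K$-fixed. Moreover $\|v_o\|^2\le M/V(\varepsilon)^2\le CM\varepsilon^{-2n}$.

Every $y\in B_r$ satisfies $B_\varepsilon(y)\subset B_{r+\varepsilon}$. Fubini's theorem thus gives
$$0\le\xi(B_r)\le\int_{B_{r+\varepsilon}}\frac{\xi(B_\varepsilon(x))}{V(\varepsilon)}\,dx=Z\,V(r+\varepsilon)+w .$$
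Square and take expectations. Since $Z\perp w$,
$$\Delta(r)\le M\big(V(r+\varepsilon)^2-V(r)^2\big)+\|w\|^2. \tag{6}$$
Proposition C, applied in $\mathcal H_0$, and Hölder's inequality give
$$\|w\|^2=\int_{B_{r+\varepsilon}}\langle v_x,w\rangle\,dx\le C\|v_o\|\,\|w\|\,V(r+\varepsilon)^{1-1/q}.$$
Inserting this and (5) into (6), we obtain
$$\Delta(r)\le CM\,V(r)^2\big(\varepsilon+\varepsilon^{-2n}V(r)^{-2/q}\big).$$
Take $\gamma=\dfrac{2}{q(2n+1)}$ and $\varepsilon=V(r)^{-\gamma}$. Both terms in the parentheses equal $V(r)^{-\gamma}$, which proves (2). Since $G$ is noncompact, $V(r)\to\infty$, and the assertion about (3) follows. ∎

## 4. Proof of Proposition C

We use the following standard structure theory [Kn, Chs. II, VI, VII]. Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian.

- We have $G=K\exp(\mathfrak a)K$ and $d(o,\exp(H)o)=|H|$ for $H\in\mathfrak a$. The Weyl group is realized by elements of $K$.
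- The restricted roots form an irreducible root system of rank at least two. The coefficient of each simple root in the highest root $\beta$ is positive, and is maximal among all roots.
- For a root $\lambda$, every nonzero vector of $\mathfrak g_\lambda$ has a multiple $E$ belonging to an $\mathfrak{sl}_2$-triple $(E,\lambda^\vee,F)$, with $F\in\mathfrak g_{-\lambda}$ and $F-E\in\mathfrak k$.

**Step 1: an abelian subalgebra rotated by a circle in $K$.** Choose a simple root $\alpha$ with $m=\beta(\alpha^\vee)>0$. One exists because $\langle\beta,\beta\rangle>0$. Take a triple $(E,\alpha^\vee,F)$ as above and a nonzero $Y_0\in\mathfrak g_\beta$. Since $[E,Y_0]=0$, the vectors
$$(\operatorname{ad}F)^jY_0\in\mathfrak g_{\beta-j\alpha},\qquad 0\le j\le m,$$
span an irreducible $\mathfrak{sl}_2$-module $\mathfrak v$. Identify it with $\operatorname{Sym}^m(\mathbb R^2)$ so that $Y_0=e_1^m$. With $k_t=\exp t(F-E)\in K$, we have
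$$Y_t:=\operatorname{Ad}(k_t)Y_0=(e_1\cos t+e_2\sin t)^m,\qquad Y_{\pi/2}\in\mathfrak g_{\beta-m\alpha}.$$

There is a simple root different from $\alpha$; this is the only use of higher rank. Its coefficient in each $\beta-j\alpha$ is positive and maximal. A sum of two such weights is therefore neither zero nor a root, so $\mathfrak v$ is abelian.

By the spectral theorem for the group $(\mathfrak v,+)$, there is a unique projection-valued measure $P$ on $\mathfrak v^*$ with $\pi(\exp Y)=\int e^{ip(Y)}dP(p)$. The elements $k_t$ and $\exp H$, for $H\in\mathfrak a$, normalize $\mathfrak v$. For any such element $g$, uniqueness gives
$$\pi(g)P(S)\pi(g)^{-1}=P(gS),\qquad\text{where } gp=p\circ\operatorname{Ad}(g)^{-1}. \tag{7}$$

**Step 2: $P(\{0\})=0$.** This is the classical Mautner argument [Mo]. Let $u$ be fixed by $\exp\mathfrak v$. The continuous function $\phi(g)=\|\pi(g)u-u\|$ is bi-invariant under the stabilizer of $u$.

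Since $G$ is a matrix group, the triple through a multiple of $Y_0$ integrates to a homomorphism $\mathrm{SL}_2(\mathbb R)\to G$. Pull $\phi$ back along it. The matrices with a given lower left entry $z\ne0$ form one double coset of the upper unipotent group, and that group fixes $u$. Hence
$$\phi\begin{pmatrix}t&0\\ z&t^{-1}\end{pmatrix}=\phi\begin{pmatrix}1&0\\ z&1\end{pmatrix}\qquad(t>0).$$
Letting $z\to0$ shows that $\exp(\mathbb R\beta^\vee)$ fixes $u$.

Let $N$ be an eigenvector of $\operatorname{ad}\beta^\vee$ with nonzero eigenvalue. Conjugating by $\exp(\mathbb R\beta^\vee)$ gives $\phi(\exp N)=\phi(\exp tN)$ for all $t>0$, so $\phi(\exp N)=0$. The subalgebra generated by all such $N$ is normalized by every eigenspace of $\operatorname{ad}\beta^\vee$. It is thus a nonzero ideal, and equals $\mathfrak g$. So $G$ fixes $u$, and $u=0$.

**Step 3: thin cones have small mass.** For $0<s\le1$, define
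$$S=\{p:|p(Y_0)|\le s^m|p(Y_{\pi/2})|\},\qquad S'=k_{\pi/2}S=\{p:|p(Y_{\pi/2})|\le s^m|p(Y_0)|\}.$$
We claim that every $K$-fixed vector $v$ satisfies
$$\|P(S')v\|^2=\|P(S)v\|^2\le ms\,\|v\|^2. \tag{8}$$

Fix $p\ne0$. Then $p(Y_t)$ is a nonzero form of degree $m$ in $(\cos t,\sin t)$. Factor it over $\mathbb C$ as $\kappa\prod_{j=1}^m\ell_j(\cos t,\sin t)$, where each linear form $\ell_j$ has maximum modulus $1$ on the unit circle. Diagonalizing the real quadratic form $|\ell_j|^2$ gives an angle $t_j$ with
$$|\cos(t-t_j)|\le|\ell_j(\cos t,\sin t)|\le1 .$$
If $p\in k_tS$, then $|p(Y_t)|\le s^m|p(Y_{t+\pi/2})|\le s^m|\kappa|$. This forces $|\cos(t-t_j)|\le s$ for some $j$. So the proportion of $t\in[0,2\pi]$ with $p\in k_tS$ is at most $m\cdot\frac2\pi\arcsin s\le ms$.

The measure $\|P(\cdot)v\|^2$ is invariant under every $k_t$ by (7), and it has no atom at $0$ by Step 2. Averaging over $t$ and applying Fubini's theorem proves (8).

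**Step 4: conclusion.** The Weyl orbit of $\alpha$ is symmetric and spans $\mathfrak a^*$, by irreducibility. Hence there is $c>0$ such that every element of $\mathfrak a$ has a Weyl conjugate $H$ with $\alpha(H)\ge4c|H|$. Since $v$ and $w$ are $K$-fixed, it suffices to treat $g=\exp H$ for such $H$.

Put $s=e^{-\alpha(H)/2}$. The action of $g$ multiplies the ratio $|p(Y_0)|/|p(Y_{\pi/2})|$ by $e^{-m\alpha(H)}=s^{2m}$. Outside $S'$ this ratio is less than $s^{-m}$, so $g$ maps the complement of $S'$ into $S$. By (7), the vector $\pi(g)(v-P(S')v)$ lies in the range of $P(S)$. Now (8) gives
$$|\langle\pi(g)v,w\rangle|\le\|P(S')v\|\,\|w\|+\|v\|\,\|P(S)w\|\le2\sqrt{ms}\,\|v\|\,\|w\|.$$
Since $\sqrt s\le e^{-c|H|}$, the proposition follows. ∎

## 5. Two complements

These remarks are not needed above. They show that the shorter proofs lose neither the exponent nor the generality of [BB].

**The exponent.** For a given $q$, the proof in [BB, §5.4] yields every $\delta<2/(q(n+1))$. To recover this range, note that for $\varepsilon\le1$,
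$$\int_{B_1}\xi(B_\varepsilon(x))^2\,dx\le\xi(B_2)\int_{B_1}\xi(B_\varepsilon(x))\,dx\le V(\varepsilon)\,\xi(B_2)^2 .$$
Take expectations and cover $B_2$ by finitely many unit balls. This improves the bound on $\|v_o\|^2$ to $CM\varepsilon^{-n}$. Section 3 then gives (2) with $\gamma=2/(q(n+1))$.

**The abstract form of Theorem A** ([BB, Theorem 3.2]). There one has a left-translation-invariant $*$-subalgebra of $L^1(G)$ that is closed under bi-$K$-averaging. The transforms of its bi-$K$-invariant elements have no common zero. One also has an equivariant linear map $f\mapsto u_f$ into a unitary representation, with $u_{a*f}=\pi(a)u_f$.

By second countability, choose a sequence of bi-$K$-invariant elements $f_j$ whose transforms have no common zero. Put
$$h=\sum_jc_j\,f_j^**f_j,\qquad u_h=\sum_jc_j\,u_{f_j^**f_j},$$
with $c_j>0$ so small that both series converge absolutely. Then $\widehat h>0$ and $\pi(h)u_f=\pi(f)u_h$ for bi-$K$-invariant $f$, so the existence proof is unchanged. The uniqueness proof, with $f_j$ in place of $h$, determines each measure $|\widehat f_j|^2\sigma$, and hence $\sigma$.

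## References

- **[BB]** M. Björklund and M. Byléhn, *Hyperuniformity and hyperfluctuations of random measures in commutative spaces*, arXiv:2503.01567 (2025).
- **[BHP]** M. Björklund, T. Hartnick and F. Pogorzelski, *Aperiodic order and spherical diffraction, III: the shadow transform and the diffraction formula*, J. Funct. Anal. 281 (2021), 109265.
- **[Ch]** I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.
- **[Co]** M. Cowling, *Sur les coefficients des représentations unitaires des groupes de Lie simples*, in Lecture Notes in Math. 739, Springer, 1979.
- **[DV]** D. J. Daley and D. Vere-Jones, *An Introduction to the Theory of Point Processes*, Vol. I, 2nd ed., Springer, 2003.
- **[God]** R. Godement, *Introduction aux travaux de A. Selberg*, Séminaire Bourbaki, exp. 144 (1957).
- **[Gor]** A. Gorodnik, *Higher-order correlations for group actions*, in *Geometric and Ergodic Aspects of Group Actions*, Springer, 2019, 83–133; arXiv:1805.06994.
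- **[GN]** A. Gorodnik and A. Nevo, *The Ergodic Theory of Lattice Subgroups*, Princeton University Press, 2010.
- **[Ho]** R. Howe, *On a notion of rank for unitary representations of the classical groups*, in *Harmonic Analysis and Group Representations*, Liguori, 1982.
- **[HT]** R. Howe and E.-C. Tan, *Non-Abelian Harmonic Analysis*, Springer, 1992.
- **[Kn]** A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
- **[Lo]** L. H. Loomis, *An Introduction to Abstract Harmonic Analysis*, Van Nostrand, 1953.
- **[Mo]** C. C. Moore, *Ergodicity of flows on homogeneous spaces*, Amer. J. Math. 88 (1966), 154–178.
- **[Oh]** H. Oh, *Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants*, Duke Math. J. 113 (2002), 133–192.
- **[Wo]** J. A. Wolf, *Harmonic Analysis on Commutative Spaces*, American Mathematical Society, 2007.
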